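# How Far from Zero Can a Randomized Interventional Indirect Effect Be When There Is No Mediation?

Claude

*Autonomous unpublished manuscript*

**Abstract.** Miles (2023) showed that the randomized interventional indirect effect can be nonzero when no individual has an indirect effect. In his example, with an outcome in $[0,1]$, it approaches $1/4$. Here I determine the exact extent of this failure. Under his sharper null, $1/4$ is the worst case. Under the sharp null or mediational monotonicity, the worst case is $1-1/\min(k-1,n)$ for a mediator with $k\ge3$ levels and an exposure-induced confounder with $n\ge2$ levels. More generally, I find the largest value of the effect that is compatible with any given amount of individual-level mediation. I do so with and without cross-world independencies, and also for each given pair of mediator distributions. Inverting the last bound gives a nontrivial identified measure that satisfies all three of Miles's criteria.

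## 1 Introduction

The natural indirect effect (NIE) of Robins and Greenland (1992) and Pearl (2001) averages an individual-level contrast, so its mechanistic meaning is clear. It is not identified, however, when the exposure affects a confounder of the mediator and outcome (Avin et al., 2005), or when cross-world independencies are not assumed (Robins and Richardson, 2010). Its randomized interventional analog, the $\mathrm{NIE}^R$ (VanderWeele et al., 2014), is identified in both situations and is often reported in its place.

Miles (2023) proposed three criteria for an indirect effect measure, and proved that the $\mathrm{NIE}^R$ violates all of them in either situation. His counterexamples have a binary mediator and give values up to $1/4$. They build on a possibility noted by VanderWeele and Tchetgen Tchetgen (2017): the units whose mediator responds to the exposure may be disjoint from those whose outcome responds to the mediator. His theorems leave the size of the violation undetermined. Thus they do not say whether a large $\mathrm{NIE}^R$ is evidence of mediation, or how large it would have to be.

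Later work has approached the problem from several sides. Yu et al. (2025) wrote $\mathrm{NIE}-\mathrm{NIE}^R$ as a sum of covariances, and proposed a test for discrepancies between natural and randomized effects. Díaz (2024) introduced measures satisfying path-specific null criteria, and Le et al. (2026) bounded the gap between natural path-specific effects and a related family of substitutes. Levis and Bonvini (2026) extended the bounds on natural effects of Miles et al. (2017) by optimal transport, and exhibited a sign reversal for Díaz's effects. Tofighi (2026) bounded a tie-adjusted probability that the individual indirect effect is positive. To my knowledge, the extreme values of the $\mathrm{NIE}^R$ in the absence of mediation have not been determined.

In this article, I determine them for all numbers of mediator and confounder levels. Each is the endpoint of an explicit curve, which gives the largest $\mathrm{NIE}^R$ compatible with a given amount of true mediation. The results also settle two questions left open in the supporting materials of Miles (2023).

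Section 2 sets out the models and criteria. Sections 3 and 4 treat exposure-induced confounding and the absence of cross-world independencies, respectively. Section 5 gives a bound adapted to the mediator distributions and uses it to construct a valid measure. Section 6 comments on related measures, Section 7 revisits an HIV example, and Section 8 concludes. All proofs are in the supporting materials at the end.

## 2 Preliminaries

### 2.1 Notation and estimands

The observed variables are baseline covariates $C$, an exposure $A\in\{a^*,a\}$, a post-exposure covariate $L$, a mediator $M$, and an outcome $Y$. The outcome and its counterfactual versions take values in $[0,1]$; other bounded outcomes can be rescaled. The mediator takes at most $k$ values and $L$ takes at most $n$ values. Here $2\le k,n\le\infty$, and $\infty$ means that there is no restriction. The covariates $C$ are unrestricted.

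The individual indirect effects are
$$\Delta=Y\{a,M(a)\}-Y\{a,M(a^*)\},\qquad \Delta^*=Y\{a^*,M(a)\}-Y\{a^*,M(a^*)\},$$
and $\mathrm{NIE}=E(\Delta)$. Let $F_{a'}$ be the conditional distribution of $M(a')$ given $C$. The $\mathrm{NIE}^R$ replaces each unit's counterfactual mediators with independent draws from $F_a$ and $F_{a^*}$, so that
$$\mathrm{NIE}^R=E(Z),\qquad Z=\int Y(a,m)\,\{dF_a(m)-dF_{a^*}(m)\}.$$
I write $t=t(C)$ for the total variation distance between $F_a$ and $F_{a^*}$. Thus $|Z|\le t$.

With $x_+=\max(x,0)$ and $x_-=(-x)_+$, I measure the amount of positive mediation by $E(\Delta_+)$. This is at most the proportion of units with $\Delta>0$, and equals that proportion when $Y$ is binary.

### 2.2 Causal models and criteria

Let $\mathcal G_2$ be the complete directed acyclic graph on $(C,A,L,M,Y)$, in that order, and let $\mathcal G_1$ be the same graph without $L$. In the nonparametric structural equation model with independent errors (NPSEM-IE), each variable is a measurable function of its parents and its own error, and the errors are mutually independent.

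The FFRCISTG model is weaker and imposes only single-world independencies (Robins and Richardson, 2010). For $\mathcal G_1$, it requires $A$, $M(a')$ and $Y(a',m)$ to be mutually independent given $C$, for each $a'$ and $m$. For $\mathcal G_2$, it requires the same of $A$, $L(a')$, $M(a',l)$ and $Y(a',l,m)$.

Every model is taken to include positivity: both exposure levels are possible given $C$, and every mediator value is possible given the mediator's parents. Then $F_a$, $F_{a^*}$ and the $\mathrm{NIE}^R$ are identified (VanderWeele et al., 2014).

Miles (2023) considers the following hypotheses, which I read as holding almost surely.

- *Sharp null:* $\Delta=\Delta^*=0$.
- *Sharper null:* each unit has $M(a)=M(a^*)$, or has $Y(a',m)$ constant in $m$ for both $a'$.
- *Mediational monotonicity:* (a) $\Delta,\Delta^*\le0$, or (b) $\Delta,\Delta^*\ge0$.

A measure satisfies the *sharp(er) null criterion* if it vanishes under the sharp(er) null. It satisfies the *monotonicity criterion* if it is nonpositive under (a) and nonnegative under (b).

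My upper bounds involve only $Y(a,\cdot)$, and my extremal distributions have $\Delta^*=0$. It therefore makes no difference whether the conditions on $\Delta^*$ are imposed. Replacing $Y$ by $1-Y$ reverses the signs of $\Delta$ and the $\mathrm{NIE}^R$, so each upper bound has a matching lower bound.

## 3 Sharp bounds in the presence of an exposure-induced confounder

For $\epsilon\in[0,1]$, define $V_2(\epsilon)=(1+3\epsilon)/4$ and $V_\infty(\epsilon)=1$. For an integer $N\ge2$, define
$$V_{N+1}(\epsilon)=\begin{cases}1-\dfrac1N+\dfrac{2\epsilon}{N+\sqrt N},&0\le\epsilon\le N^{-1/2},\\[2ex] 1-\dfrac{(1-\epsilon)^2}{N-1},&N^{-1/2}\le\epsilon\le1.\end{cases}$$
The linear piece is tangent to the quadratic piece. Each $V_K$ is concave and nondecreasing, with $V_K(\epsilon)\ge\epsilon$.

**Theorem 1.** *Consider the NPSEM-IE for $\mathcal G_2$, and let $K=\min(k,n+1)$.*

1. *The supremum of $|\mathrm{NIE}^R|$ under the sharper null is $1/4$.*
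2. *The supremum of $|\mathrm{NIE}^R|$ under the sharp null, and the supremum of $\mathrm{NIE}^R$ under version (a) of monotonicity, are both*
$$V_K(0)=\begin{cases}1/4,&K=2,\\ 1-1/(K-1),&K\ge3.\end{cases}$$
3. *For every $\epsilon\in[0,1]$,*
$$\sup\{\mathrm{NIE}^R: E(\Delta_+)\le\epsilon\}=V_K(\epsilon).$$
*This supremum is approached with binary outcomes and $\Delta\ge0$.*

*If the arrow $A\to M$ is removed from $\mathcal G_2$, all three statements hold with $K=\min(k,n)$.*

The counterexample of Miles (2023) is therefore extremal for the sharper null, and for binary mediators. For the sharp null and monotonicity, a third mediator level doubles the worst case, even with a binary confounder. As both numbers of levels grow, the worst case tends to the largest value that the $\mathrm{NIE}^R$ can take at all.

The mechanism differs from the lack of overlap described in Section 1. Suppose there are $N$ equally common types of unit, and the exposure moves type $j$ from mediator level $j$ to level $0$. Suppose also that type $j$ has outcome 1 at levels $0$ and $j$, and outcome 0 elsewhere. Every unit's mediator responds to the exposure, and every unit's outcome responds to the mediator. No unit is affected by its own change of mediator, but each is affected by the change of any other type. Randomization pairs different types with probability $1-1/N$, and this is the value of the $\mathrm{NIE}^R$. The main work in the proof is to show that nothing is worse.

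Part 3 shows that the failure persists away from the exact null. It also gives a positive conclusion. If $\mathrm{NIE}^R>V_K(0)$, then a proportion of at least $V_K^{-1}(\mathrm{NIE}^R)$ of the units have a positive indirect effect.

Miles (2023, Section S3.1) asked whether the criteria hold when the exposure affects the mediator only through $L$, as in Rudolph et al. (2018). The last statement of Theorem 1 answers this in the negative, and shows that the restriction only lowers $K$ by at most one.

One might object that the response curves in the example above are irregular. Requiring monotone curves helps only a little.

**Theorem 2.** *Let the mediator have ordered levels $0,\dots,k-1$, with $3\le k<\infty$. Put $N=\min(k-1,n)$, $j=\lfloor N/2\rfloor$ and $j'=\lceil N/2\rceil$. Consider the NPSEM-IE for $\mathcal G_2$, with $Y(a,m)$ nondecreasing in $m$ for every unit. The supremum of the $\mathrm{NIE}^R$, under either the sharp null or version (a) of monotonicity, is*
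$$c_N=1-\left(\frac{2j}{j+1}+\frac{2j'}{j'+1}\right)^{-1}.$$
*It is unchanged if one also requires $M(a)\ge M(a^*)$.*

Thus $c_2=1/2$, $c_3=4/7$ and $c_4=5/8$, and $c_N\to3/4$.

The next result describes the behavior of the $\mathrm{NIE}^R$ when the NIE itself is far from zero.

**Theorem 3.** *Under the NPSEM-IE for $\mathcal G_2$ with $n<\infty$,*
$$1-2V_{n+1}\!\left(\frac{1-\mathrm{NIE}}2\right)\le\mathrm{NIE}^R\le 2V_{n+1}\!\left(\frac{1+\mathrm{NIE}}2\right)-1.$$
*If $k\ge2n$, the attainable pairs $(\mathrm{NIE},\mathrm{NIE}^R)$ are dense in the region defined by these inequalities.*

In particular, nearly every unit can have $\Delta=-1$ while the $\mathrm{NIE}^R$ is arbitrarily close to $1-2/n$. A three-level confounder already allows the pair $(-1,1/3)$ to be approached.

## 4 Sharp bounds in the absence of cross-world independencies

The dependence on $n$ in Theorem 1 comes from the independence of the errors. Without it, only the number of mediator levels matters, even when there is no exposure-induced confounder.

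**Theorem 4.** *Under the FFRCISTG for either $\mathcal G_1$ or $\mathcal G_2$, statements 1–3 of Theorem 1 hold with $K=k$. Moreover, the upper bounds in these statements hold for every counterfactual distribution.*

Miles (2023, Section S3.2) showed that the $\mathrm{NIE}^R$ satisfies both null criteria if the mediator affects every unit's outcome, and left monotonicity open in that case. The assumption does not help with monotonicity.

**Corollary 1.** *Let $k<\infty$. Under the FFRCISTG for $\mathcal G_1$, the supremum of the $\mathrm{NIE}^R$ under version (a) of monotonicity remains $V_k(0)$ if $Y(a',m)\ne Y(a',m')$ is required for every unit, both $a'$, and all $m\ne m'$.*

## 5 Recovering a mediational interpretation

The preceding bounds take the worst case over mediator distributions. Since those distributions are identified, it is natural to hold them fixed. Let $k<\infty$, and within each stratum of $C$ put
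$$\delta_m=F_a\{m\}-F_{a^*}\{m\},\qquad D(s)=F_a\{m:\delta_m>s\}+F_{a^*}\{m:\delta_m<-s\}-1.$$
Define
$$B(\epsilon)=E(t)-\int_0^1\big[E\{D(s)_+\}-\epsilon\big]_+\,ds.$$

**Theorem 5.** *Let $k<\infty$. Every counterfactual distribution with $E(\Delta_+)\le\epsilon$ satisfies $\mathrm{NIE}^R\le B(\epsilon)$. Under the sharper null, $|\mathrm{NIE}^R|\le E\{t(1-t)\}$.*

*Now let $n\ge2k-1$, and fix any distribution of $(C,A,M)$ satisfying positivity. Both bounds are suprema over the members of the NPSEM-IE for $\mathcal G_2$ with that distribution. Among these members, every value in $(-B(0),B(0))$ occurs under the sharp null.*

Miles (2023) closed by asking whether any nontrivial measure satisfies his criteria in the settings where the $\mathrm{NIE}^R$ does not. Inverting Theorem 5 provides one:
$$\theta=\operatorname{sign}(\mathrm{NIE}^R)\,\min\{\epsilon\in[0,1]:B(\epsilon)\ge|\mathrm{NIE}^R|\}.$$

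**Corollary 2.** *Let $k<\infty$. In every model above, $\theta$ is identified and*
$$-E(\Delta_-)\le\theta\le E(\Delta_+).$$
*Hence $\theta$ satisfies all three criteria. It is nonzero exactly when $|\mathrm{NIE}^R|>B(0)$.*

*Conversely, let $n\ge2k-1$, and consider a measure that depends only on the $\mathrm{NIE}^R$ and the distribution of $(C,A,M)$. If it satisfies the sharp null criterion under the NPSEM-IE for $\mathcal G_2$, it must vanish whenever $|\mathrm{NIE}^R|<B(0)$.*

So $|\theta|$ is a lower bound on the proportion of units whose indirect effect has the sign of the $\mathrm{NIE}^R$. Within this class of measures, its threshold cannot be lowered.

For a binary mediator, no covariates and $t>0$, one finds $|\theta|=(t+|b|-1)_+$, where $b=E\{Y(a,1)-Y(a,0)\}$. This is nonzero on an open set of observed distributions. This special case is elementary, being Fréchet's inequality combined with the product formula of Yu et al. (2025).

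Valid measures can also be obtained from published bounds on the NIE, by taking the point of the bounding interval nearest zero. What Corollary 2 adds is an exact account of how much mediational content the $\mathrm{NIE}^R$ itself carries.

## 6 Related randomized interventional measures

The upper bounds in Theorems 4 and 5 use no causal model. They therefore apply to the time-varying effect of VanderWeele and Tchetgen Tchetgen (2017), with $M$ the whole mediator history and $k$ the number of possible histories. I do not claim that they are sharp in that setting.

No analogous bound holds for the effect of Zheng and van der Laan (2017), which draws the mediator given $L(a)$. Let $J$ be a fair binary variable, and set
$$L(a)=J,\quad L(a^*)=1-J,\quad M(a,l)=l,\quad M(a^*,l)=1-l,\quad Y(a,l,m)=I(m=l).$$
Then $M(a)=M(a^*)$, so the sharper null holds. Yet their effect is $E[Y\{a,J,M(a,J)\}-Y\{a,J,M(a^*,J)\}]=1$. The perturbation in Lemma 4 below restores positivity with arbitrarily little change in this value.

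## 7 Implications for the PEPFAR example

Miles (2023) illustrates his results by asking whether adherence mediates the effect of antiretroviral regimen on virologic failure. Adherence has three levels, and $L$ combines a toxicity indicator with three levels of earlier adherence. Thus $k=3$ and $n=6$, and $K=3$ in every model considered here.

Taken alone, an $\mathrm{NIE}^R$ must exceed $0.25$ in absolute value to rule out the sharper null, and $0.5$ to rule out the sharp null. A value of $0.6$ would guarantee an indirect effect in about 17% of patients, and no larger proportion could be guaranteed. The estimate he discusses is $0.0014$.

The worst case has a simple clinical description. Suppose a change of regimen moves half of the patients from low to medium adherence, and these patients need high adherence to suppress the virus. Suppose it moves the other half from medium to high adherence, and medium adherence already suffices for them. The regimen improves everyone's adherence, and adherence matters for everyone, but no patient's outcome changes through adherence. The $\mathrm{NIE}^R$ on viral suppression is nevertheless $1/2$.

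## 8 Discussion

The three criteria fail to different degrees. The violation of the sharper null criterion is at most a quarter of the outcome's range. The violations of the other two can approach the entire range, at a rate determined by the numbers of mediator and confounder levels. For a continuous mediator, they can do so as soon as the confounder is unrestricted or cross-world independencies are dropped.

Some limits should be noted. Boundedness of the outcome is essential, since the counterexamples can otherwise be rescaled. I have shown Theorem 3 to be sharp only for $k\ge2n$, and Theorem 5 only for $n\ge2k-1$. The measure $\theta$ is a conservative lower bound rather than a substitute for the NIE, and methods that use the full observed distribution can detect mediation that it misses. I have not considered sampling variability.

## Supporting materials

Throughout, write $u=M(a^*)$, $v=M(a)$ and $Y_m=Y(a,m)$.

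### S1 Four lemmas

The first and third lemmas assume no causal model.

**Lemma 1.** *(a) Under the sharper null, $|\mathrm{NIE}^R|\le E\{t(1-t)\}\le1/4$. (b) If $k<\infty$ and $E(\Delta_+)\le\epsilon$, then $\mathrm{NIE}^R\le B(\epsilon)$.*

*Proof.* (a) We have $\Pr(u\ne v\mid C)\ge t$. On the event $u\ne v$, the function $Y_m$ is constant, so $Z=0$. Elsewhere $|Z|\le t$.

(b) Put $h=\min\{(\delta_u)_-,(\delta_v)_+\}$, and note that $t=\sum_m(\delta_m)_+$. If $h>0$, then $\delta_u<0<\delta_v$, and
$$Z\le t-\delta_v+\delta_vY_v-|\delta_u|Y_u\le t-h+h(Y_v-Y_u).$$
Hence $Z\le t-h(1-\Delta_+)$, which is also true when $h=0$. Next,
$$E\{h(1-\Delta_+)\}=\int_0^1E\{I(h>s)(1-\Delta_+)\}\,ds\ge\int_0^1\{\Pr(h>s)-\epsilon\}_+\,ds.$$
Finally, $\{h>s\}=\{\delta_v>s\}\cap\{\delta_u<-s\}$, so Fréchet's inequality gives $\Pr(h>s\mid C)\ge D(s)_+$. ∎

**Lemma 2.** *Let $N\ge2$, let $(p_1,\dots,p_N)$ be a probability vector, and let $0\le e_l\le p_l$. Then*
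$$1-\sum_lp_l(p_l-e_l)\le V_{N+1}\Big(\sum_le_l\Big).$$

*Proof.* For fixed $p$, the left side minus the right side is convex in $e$. It therefore suffices to consider $e_l\in\{0,p_l\}$ for all $l$. Put $\epsilon=\sum e_l$.

If $e=0$, the left side is $1-\sum p_l^2\le1-1/N$. Otherwise, at most $N-1$ indices have $e_l=0$, and their $p_l$ sum to $1-\epsilon$. The left side is then at most $1-(1-\epsilon)^2/(N-1)$. This is at most $V_{N+1}(\epsilon)$, because a concave function lies below its tangents. ∎

**Lemma 3.** *If $k<\infty$, then $\mathrm{NIE}^R\le V_k\{E(\Delta_+)\}$.*

*Proof.* By Jensen's inequality, it suffices to work in one stratum of $C$. Put $\epsilon=E(\Delta_+)$. If $t\le\epsilon$, then $\mathrm{NIE}^R\le\epsilon\le V_k(\epsilon)$. So assume $t>\epsilon$. By Lemma 1, for every $\lambda\in[0,1]$,
$$\mathrm{NIE}^R\le t-\int_0^\lambda\{D(s)-\epsilon\}\,ds.\tag{1}$$

If $k=2$, then $D(s)=t$ for $s<t$. Taking $\lambda=t$ gives
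$$\mathrm{NIE}^R\le t(1-t+\epsilon)\le(1+\epsilon)^2/4\le V_2(\epsilon).$$

Now let $k\ge3$. Label the levels so that the numbers $x_m=|\delta_m|$ satisfy $x_1\ge\dots\ge x_k$, and put $r=1-t$. The positive $\delta_m$ sum to $t$ and the negative ones sum to $-t$. Among the levels $1$, $2$ and $k$, two have $\delta_m$ of the same weak sign. Therefore
$$\sum_mx_m=2t,\qquad x_1\le t,\qquad x_2+x_k\le t.\tag{2}$$

For $s<x_k$, the two sets in the definition of $D(s)$ are complementary, so $D(s)=t$. For all $s$, the inequalities $F_a\{m\}\ge\delta_m$ and $F_{a^*}\{m\}\ge-\delta_m$ give $D(s)\ge\sum_{x_m>s}x_m-1$. Together these yield
$$D(s)\ge t-r\,I(s\ge x_k)-\sum_mx_mI(x_m\le s).\tag{3}$$

Choose an index $j$ and numbers $y_m$ summing to $t-\epsilon$, with $y_m=x_m$ for $m>j$, with $0<y_j\le x_j$, and with $y_m=0$ for $m<j$. By (2), $\sum_{m\ge2}x_m\ge t$, so $j\ge2$. Take $\lambda=x_j$. Integrating (3),
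$$\int_0^\lambda\{D(s)-\epsilon\}\,ds\ge\lambda(t-\epsilon)-r(\lambda-x_k)-\sum_{m>j}x_m(\lambda-x_m)=\sum_mx_my_m-r(\lambda-x_k).$$
By (2), $1-\lambda+x_k\ge r+2x_k\ge r+2y_k$. Hence (1) gives
$$1-\mathrm{NIE}^R\ge\sum_mx_my_m+r(1-\lambda+x_k)\ge\sum_mx_my_m+r^2+2ry_k.$$

If $y_2>0$, then $j=2$ and $x_2-y_2=(2t-x_1)-(t-\epsilon)\ge\epsilon$. So in all cases $\sum x_my_m\ge\sum y_m^2+\epsilon y_2$, and
$$1-\mathrm{NIE}^R\ge y_2(y_2+\epsilon)+\sum_{2<m<k}y_m^2+(y_k+r)^2.$$
The $k-1$ numbers $y_2+\epsilon,\,y_3,\dots,y_{k-1},\,y_k+r$ sum to one. Apply Lemma 2 to them, with $e=(\epsilon,0,\dots,0)$. ∎

The last lemma turns a description by types of unit into a member of the model.

**Lemma 4.** *Let $k<\infty$. Suppose that, given $C$, a type $J$ with at most $n$ values determines $u$ and $v$. Suppose the function $(Y_m)_m$ is determined by $C$, $J$ and an independent error, and let $Y(a^*,m)=0$. With probability $\eta(C)>0$, independently of everything else given $C$, replace both $u$ and $v$ by one uniformly distributed level.*

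*The resulting distribution arises from an NPSEM-IE for $\mathcal G_2$ satisfying positivity, with any desired propensity score in $(0,1)$. The replacement multiplies the conditional values of $\mathrm{NIE}^R$, $\mathrm{NIE}$ and $E(\Delta_+)$ by $1-\eta(C)$. It preserves each null hypothesis and each version of monotonicity.*

*Proof.* Let $L(a)=J$ and $L(a^*)=\sigma(J)$, where $\sigma$ permutes the types cyclically. Let $M(a,l)$ be the value of $v$ for type $l$, and let $M(a^*,l)$ be the value of $u$ for type $\sigma^{-1}(l)$. Let $Y(a,l,\cdot)$ be the outcome function of type $l$.

The replacement is carried out by the error of $M$, and it ensures positivity. It multiplies $F_a-F_{a^*}$ by $1-\eta(C)$ and leaves $(Y_m)_m$ unchanged. The replaced units have $u=v$. ∎

### S2 Proofs of the theorems and corollaries

**Proof of Theorem 1.** *Upper bounds.* Lemma 1(a) gives the upper bound in part 1. Part 2 follows from the bound in part 3 at $\epsilon=0$, together with symmetry. For part 3, there is nothing to prove if $K=\infty$, and Lemma 3 covers $K=k<\infty$. In the remaining cases $n$ is finite, and by Jensen's inequality we may condition on $C$.

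Put $p_l=\Pr\{L(a)=l\}$ and $\mu_l(m)=E\{Y(a,l,m)\}$. Let $\nu_l$ be the distribution of $v$ minus that of $u$, both given $L(a)=l$. Then
$$\mathrm{NIE}^R=\sum_{l,l'}p_lp_{l'}\int\mu_l\,d\nu_{l'}.$$
Each integral is at most one. Since the error of $Y$ is independent of $\{L(a),u,v\}$, the integral with $l'=l$ equals $d_l=E\{\Delta\mid L(a)=l\}$. Thus
$$\mathrm{NIE}^R\le1-\sum_lp_l^2(1-d_l).\tag{4}$$
Lemma 2, with $e_l=p_lE\{\Delta_+\mid L(a)=l\}\ge p_ld_l$, now gives $\mathrm{NIE}^R\le V_{n+1}\{E(\Delta_+)\}$.

If the arrow $A\to M$ is absent, let $q_l$ be the distribution of $M(l)$. Consider an auxiliary problem with mediator $L$ and outcomes $Y'_l=\int\mu_{L(a)}\,dq_l$. It has the same $\mathrm{NIE}^R$, and its individual indirect effect is $E\{\Delta\mid L(a),L(a^*)\}$. The mean positive part of this effect is at most $E(\Delta_+)$. Lemma 3, applied with $n$ levels, gives $\mathrm{NIE}^R\le V_n\{E(\Delta_+)\}$.

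*Lower bounds.* The case $K=\infty$ follows by taking limits, so suppose $K$ and $k$ are finite. Put $N=K-1$. In each of the following four populations, $u=J$ and $v=0$.

- **(A)** For $K\ge3$, let $J$ be uniform on $\{1,\dots,N\}$, and let $Y_m=I(m\in\{0,J\})$. The sharp null holds, and $\mathrm{NIE}^R=1-1/N$.
- **(B)** For $K\ge3$, let $\Pr(J=1)=\epsilon$, with the remaining mass uniform on $\{2,\dots,N\}$. Use the outcomes in (A), except that type 1 has $Y_m=I(m=0)$. Then $\Delta=I(J=1)$, and $\mathrm{NIE}^R=1-(1-\epsilon)^2/(N-1)$.
- **(C)** Let $J$ be uniform on $\{0,1\}$, and let $Y_m=I(m=0\text{ or }J=1)$. The sharper null holds, and $\mathrm{NIE}^R=1/4$.
- **(D)** Let $J=1$ and $Y_m=I(m=0)$. Then $\Delta=\mathrm{NIE}^R=1$.

For $K\ge3$, population (B) gives the quadratic piece of $V_K$. Mixing (A) with (B) at $\epsilon=N^{-1/2}$, according to a binary covariate, gives the linear piece. Mixing (C) with (D) gives $V_2$. Each population has at most $n$ types. Apply Lemma 4 and let $\eta\to0$.

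If the arrow $A\to M$ is absent, interchange $u$ and $v$ and replace $Y_m$ by $1-Y_m$. This changes neither $\Delta$ nor the $\mathrm{NIE}^R$. Now $u=0$ and $v=J$, so we may take $L(a^*)=0$, $L(a)=J$ and $M=L$. This uses at most $K=\min(k,n)$ levels of each variable. The replacement in Lemma 4 does not depend on $A$, so it applies as before. ∎

**Proof of Theorem 2.** For the upper bound, condition on $C$ and suppose $\Delta\le0$. Replace $Y_m$ by $I(Y_m>U)$, where $U$ is an independent uniform variable. This preserves the $\mathrm{NIE}^R$, the monotonicity in $m$, and $\Delta\le0$.

The function $Y(a,l,\cdot)$ is independent of $\{L(a),u,v\}$. So each of its realizations of positive probability gives $\Delta\le0$ almost surely on $\{L(a)=l\}$. For each $l$, keep only the realization that maximizes $Z$. This cannot decrease the $\mathrm{NIE}^R$. Now $Y_m$ is either constant or equal to $I(m\ge\tau)$, where the threshold $\tau$ takes at most $N$ values. Let $p_i=\Pr(\tau=i)$ and $s=\sum p_i\le1$.

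A unit crosses upward the interval of thresholds $\{i:u<i\le v\}$. The $\mathrm{NIE}^R$ is at most the expected $p$-mass of this interval. Since $\Delta\le0$, the interval excludes the unit's own threshold, if it has one. Hence
$$\mathrm{NIE}^R\le s(1-s)+\sum_ip_i\max\Big(\sum_{i'<i}p_{i'},\ \sum_{i'>i}p_{i'}\Big).$$

The second argument of the maximum is the larger one on an initial segment of the thresholds with $p_i>0$. Suppose this segment has $g$ thresholds of total mass $\alpha$, and the other $g'$ have total mass $\beta$. The sum over $i$ then equals
$$s^2-\frac{\alpha^2+\beta^2}2-\frac12\sum_ip_i^2\ \le\ s^2-\frac{g+1}{2g}\alpha^2-\frac{g'+1}{2g'}\beta^2\ \le\ c_Ns^2.$$
Terms for empty groups are omitted. Both steps use the Cauchy–Schwarz inequality. The last also uses $g+g'\le N$ and the fact that $g/(g+1)$ is increasing and concave. Since $c_N\ge1/2$, we have $s(1-s)+c_Ns^2\le c_N$.

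For the lower bound, take $\alpha+\beta=1$ with $\alpha$ and $\beta$ proportional to $j/(j+1)$ and $j'/(j'+1)$. Spread mass $\alpha$ uniformly over $\tau\in\{1,\dots,j\}$, and give these types $(u,v)=(\tau,N)$. Spread mass $\beta$ uniformly over $\tau\in\{j+1,\dots,N\}$, and give these types $(u,v)=(0,\tau-1)$. With $Y_m=I(m\ge\tau)$, the sharp null holds and $v\ge u$. The same calculation gives $\mathrm{NIE}^R=c_N$. Apply Lemma 4. ∎

**Proof of Theorem 3.** Within each stratum, apply Lemma 2 to (4), with $e_l=p_l(1+d_l)/2$. Then average using Jensen's inequality. This gives the upper bound, and symmetry gives the lower bound.

For sharpness, take $2n$ distinct levels $u_1,\dots,u_n,v_1,\dots,v_n$, and let $(u,v)=(u_J,v_J)$. Let $Y_m$ be the indicator of $\{u_J\}\cup\{v_i:i\ne J\}$. If $J$ is uniform on $\{1,\dots,n\}$, then $\Delta=-1$ and $\mathrm{NIE}^R=1-2/n$.

Next, distribute $J$ as in (B) with $N=n$, and give type 1 the indicator of $\{v_1,\dots,v_n\}$ instead. Then $\mathrm{NIE}=2\epsilon-1$ and $\mathrm{NIE}^R=1-2(1-\epsilon)^2/(n-1)$.

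Mixing these populations through $C$ traces the upper boundary, and symmetry gives the lower boundary. Further mixing fills the region between them. Apply Lemma 4. ∎

**Proof of Theorem 4.** The upper bounds follow from Lemmas 1 and 3. For the lower bounds, use populations (A)–(D) with $K=k$ and a randomized exposure. Make the replacement of Lemma 4, but leave $J$ unobserved.

Given $C$, the variable $M(a)$ is independent of $J$, and hence of $Y(a,m)$. Also, $Y(a^*,m)$ is constant. So these distributions belong to the FFRCISTG for $\mathcal G_1$. Adding an independent $L$ places them in the FFRCISTG for $\mathcal G_2$. ∎

**Proof of Corollary 1.** In the preceding proof, use (A) if $k\ge3$ and (C) if $k=2$, with levels $0,\dots,k-1$. Set $Y(a^*,m)=m/k$, and replace $Y_m$ by $(1-\gamma)Y_m+\gamma m/k$, where $0<\gamma<1/2$. Both outcome functions are now injective, and the independencies are unchanged. Since $v\le u$, version (a) of monotonicity holds. Let $\gamma,\eta\to0$. ∎

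**Proof of Theorem 5.** The inequalities are Lemma 1. For sharpness, first ignore positivity given $L$.

Within each stratum, order the mediator levels by increasing $\delta_m$. Generate $u$ and $v$ from their quantile functions using a common uniform variable. The pair takes at most $2k-1$ values; let it be the type. Every upper set in this ordering has $\sum\delta_m\ge0$, so $\delta_u\le\delta_v$ almost surely. The common uniform variable also gives equality in Fréchet's inequality. Thus, with $h$ as in Lemma 1, $\Pr(h>s\mid C)=D(s)_+$ for all $s\ge0$.

Start with $Y_m=I(\delta_m>0)$, for which $Z=t$. A unit then has $\Delta\ne0$ only if $\delta_u\le0<\delta_v$. For such a unit, flip the outcome at whichever of $u$ and $v$ has the smaller $|\delta_m|$, breaking ties in favor of $u$. Now every unit has $\Delta=0$ and $Z=t-h$.

Undo the flip on a set of units of probability $\min\{\epsilon,\Pr(h>0)\}$ having the largest values of $h$. Break ties using the error of $Y$. Then $E(\Delta_+)\le\epsilon$, and
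$$\mathrm{NIE}^R=E(t)-\int_0^1\{\Pr(h>s)-\epsilon\}_+\,ds=B(\epsilon).$$

For the sharper null, use a coupling with $\Pr(u\ne v\mid C)=t$. The two residual distributions have disjoint supports, so they can be coupled on at most $k-1$ pairs. There are again at most $2k-1$ types. Put $Y_m=I(\delta_m>0)$ if $u=v$, and $Y_m=0$ otherwise. Then $\mathrm{NIE}^R=E\{t(1-t)\}$.

To restore positivity without changing the mediator distributions, let $0<\rho<1$ and $\eta(C)=\rho k\min_{a',m}F_{a'}\{m\}$. Write
$$F_{a'}=\eta(C)\,\mathrm{Unif}+\{1-\eta(C)\}F'_{a'}.$$
Carry out the constructions for $F'_a$ and $F'_{a^*}$, and apply Lemma 4. In each stratum, as $\rho\to0$, the analogs of $t$ and $D(s)$ converge to $t$ and $D(s)$, the latter for all but finitely many $s$. Dominated convergence shows that both bounds are approached.

Finally, under the sharp null, set the whole outcome function to zero with an independent probability, and use symmetry. This gives every value in $(-B(0),B(0))$. ∎

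**Proof of Corollary 2.** The function $B$ is identified, continuous and nondecreasing, and $B(1)=E(t)\ge|\mathrm{NIE}^R|$. So $\theta$ is well defined and identified, and it is nonzero exactly when $|\mathrm{NIE}^R|>B(0)$.

If $\mathrm{NIE}^R\ge0$, Theorem 5 gives $0\le\theta\le E(\Delta_+)$. The negative case is symmetric. The three criteria follow from these inequalities, and the converse follows from the last statement of Theorem 5. ∎
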